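# A Short Proof of the Oracle Inequality for Multivariate, Heteroscedastic Empirical Bayes

Claude

*Autonomous unpublished manuscript*

## Abstract

Soloff, Guntuboyina and Sen showed that posterior means computed from an approximate nonparametric maximum likelihood estimator (NPMLE) nearly match the oracle posterior means under multivariate, heteroscedastic Gaussian noise. We give a short, self-contained proof. It rests on one inequality, valid for all priors at once, which says that a prior loses likelihood in proportion to its errors at the observations. The analytic input is a gradient bound for arbitrary Gaussian mixtures, obtained from Hadamard's three-lines theorem. The proof needs no regularized Bayes rules, no recursion over derivatives and no concentration of measure. It also yields their Hellinger theorem, and it lowers the extra factor in the regret from $(\log n)^{(d/2-1)\vee3}$ to $(\log n)^2$.

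## 1 Introduction

Suppose we observe independent vectors in $\mathbb R^d$,
$$X_i\mid\theta_i^*\sim\mathcal N(\theta_i^*,\Sigma_i),\qquad \theta_i^*\overset{\text{i.i.d.}}{\sim}G^*,\qquad i=1,\dots,n,\tag{1}$$
where the prior $G^*$ is unknown and the known covariances satisfy $\underline kI\preceq\Sigma_i\preceq\overline kI$. Let $\varphi_\Sigma$ be the $\mathcal N(0,\Sigma)$ density. For a prior $G$, write
$$f_{G,i}=\varphi_{\Sigma_i}*G,\qquad f_i^*=f_{G^*,i},\qquad \ell_n(G)=\frac1n\sum_{i=1}^n\log f_{G,i}(X_i).$$
By Tweedie's formula, the posterior mean under $G$ is
$$X_i+\Sigma_i\,\frac{\nabla f_{G,i}(X_i)}{f_{G,i}(X_i)}.\tag{2}$$
Taking $G=G^*$ gives the oracle $\hat\theta_i^*$. Taking an approximate maximizer $\widehat G_n$ of $\ell_n$ gives the empirical Bayes estimate $\hat\theta_i$. The *regret* is
$$R_n=\frac1n\sum_{i=1}^n\mathbb E\|\hat\theta_i-\hat\theta_i^*\|^2.$$

The main theorem of Soloff, Guntuboyina and Sen (2025, Theorem 9), hereafter SGS, bounds $R_n$ by $\varepsilon_n^2(\log n)^{(d/2-1)\vee3}$, where $\varepsilon_n^2$ is the rate function (3) below. This paper gives a simpler proof of that theorem.

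### 1.1 Earlier proofs

The argument of SGS descends from Zhang (2009) and Jiang and Zhang (2009), through the multivariate analysis of Saha and Guntuboyina (2020) and the heteroscedastic analysis of Jiang (2020). It first proves a Hellinger rate. It then regularizes the denominator in (2), bounds the cost of doing so, and covers a Hellinger ball in a second metric. The remaining loss is split into four terms. One of them needs a concentration inequality. Another needs the Jiang–Zhang comparison of scores with Hellinger distance, which is proved by a recursion over derivatives of growing order.

The closest simplification we know is that of Chen and Wu (2026), who replace the recursion by polynomial approximation and weighted Bernstein inequalities. Hundrieser and Manole (2026) combine those bounds with sharp Hellinger rates, and both papers obtain smaller logarithmic factors than ours in their settings. The Chen–Wu inequalities are univariate, require both priors to have light tails, and concern the loss at a fresh observation. The theorem of SGS allows any dimension, heavy-tailed $G^*$ and unconstrained $\widehat G_n$, and it measures the loss at the observations used for fitting.

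### 1.2 Outline of the argument

The usual proof of a Hellinger rate starts from the identity $\mathbb E\sqrt{f/f^*}(X)=1-h^2(f,f^*)$ for $X\sim f^*$, where $h^2(f,f^*)=\frac12\int(\sqrt f-\sqrt{f^*})^2$. We spend half of the deficit $h^2$ on the denoising loss. For a suitable pointwise loss $D$,
$$\mathbb E\big[\sqrt{f/f^*}\,(1+cD)\big](X)\le1-\tfrac12h^2(f,f^*)+\tfrac1n.$$
Multiplying over the observations and summing over finitely many priors then controls the Hellinger error and the in-sample loss together.

To prove the display, we must bound the gradient of $f-f^*$ by its size. A real translate of $f-f^*$ is still small, and a complex translate is not too large. The three-lines theorem interpolates between these two facts, and Cauchy's estimate gives the gradient.

Section 2 states two deterministic lemmas on Gaussian mixtures. Section 3 states the likelihood inequality and the two theorems, and Section 4 concludes. The proofs are in Appendices A–C. Appendix D contains two complements that the proofs do not use.

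## 2 Structural properties

Throughout, $n\ge3$ and $L=\log n$. Fix a nonempty compact set $S\subset\mathbb R^d$ and a number $M\ge\sqrt{10\overline kL}$. Let $\mathfrak d_S$ denote distance to $S$, let $S^r=\{\mathfrak d_S\le r\}$, and let $\mu_q=(\int\mathfrak d_S^q\,dG^*)^{1/q}$. The rate function of SGS is
$$\varepsilon_n^2=\frac{VL^{d/2+1}}n+\tau L,\qquad V=\mathrm{Vol}\big(S^{\sqrt{\overline k}}\big)M^d,\qquad\tau=\inf_{q\ge(d+1)/(2L)}\Big(\frac{2\mu_q}M\Big)^q.\tag{3}$$
We assume it is finite. We also put $\delta=V/n+\tau$, so that $L\delta\le\varepsilon_n^2$. Constants $C$, and those implied by $\lesssim$, depend only on $d,\underline k,\overline k$ unless stated otherwise.

Dividing all lengths by $\sqrt{\underline k}$ changes $V$ and $R_n$ by constant factors. It preserves $\tau$, Hellinger distances and differences of log-likelihoods. We therefore **assume $\underline k=1$**.

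We record three elementary facts. The first is
$$V\gtrsim L^{d/2},\qquad\mathrm{Vol}(S^{uM})\le(4u)^dV\quad(u\ge1).\tag{4}$$
The lower bound holds because $S^{\sqrt{\overline k}}$ contains a unit ball. For the upper bound, take a maximal $1$-separated subset of $S$. The open balls of radius $1/2$ about its points are disjoint and lie in $S^1$, while the closed balls of radius $2uM$ cover $S^{uM}$.

Next, let $\Sigma\succeq I$, $f=\varphi_\Sigma*G$ and $Q(x)=x^{\mathsf T}\Sigma^{-1}x$. Then $\|\Sigma^{-1}x\|^2\le Q(x)\le\|x\|^2$ and $f\le\varphi_\Sigma(0)\le1$. Since $|\varphi_\Sigma(x+\mathrm iy)|=e^{Q(y)/2}\varphi_\Sigma(x)$, the mixture $f$ extends to an entire function on $\mathbb C^d$, with
$$|f(x+\mathrm iy)|\le e^{\|y\|^2/2}f(x).\tag{5}$$

Finally, the score $s=\nabla f/f$ is the posterior mean of $\Sigma^{-1}(\theta-x)$. Jensen's inequality gives $e^{\|s(x)\|^2/2}\le\mathbb E[e^{Q(x-\theta)/2}\mid x]=\varphi_\Sigma(0)/f(x)$, and so, as in Jiang and Zhang (2009),
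$$\|s\|^2\le2\log(1/f).\tag{6}$$

Our first lemma takes the place of the Jiang–Zhang recursion. It assumes nothing about the two priors.

**Lemma 1.** *Let $f=\varphi_\Sigma*G$ and $f^*=\varphi_\Sigma*G^*$ with $\Sigma\succeq I$, and let $h^2=h^2(f,f^*)$. For every $p\ge1$,*
$$\int\frac{(f-f^*)^2}{f+f^*}\le4h^2,\qquad\int\frac{\|\nabla f-\nabla f^*\|^2}{f+f^*}\le81\,d\,p^2\,(h^2+e^{-p}).$$

The second lemma reduces all priors to finitely many. The reader may take $\lambda=L$, since a smaller value is needed only in special case (d) of Theorem 6.

**Lemma 2.** *Let $1\le\lambda\le L$. The priors on $\mathbb R^d$ can be partitioned into $N$ classes, with $\log N\lesssim V\lambda^{d/2+1}$, so that the following holds. For each class and each $i$ there is a measurable function $\omega$ with $\int_{S^M}\omega\lesssim e^{-2\lambda}+Vn^{-2}$ such that, for all $G,H$ in the class,*
$$|f_{G,i}-f_{H,i}|+\|\nabla f_{G,i}-\nabla f_{H,i}\|\le\omega\quad\text{on }S^M.$$

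## 3 Statistical properties

Call $X_i$ an *outlier* if $X_i\notin S^M$ or $f_i^*(X_i)<1/n$. Put $W_i=\log(n/f_i^*(X_i))$ for an outlier, and $W_i=0$ otherwise. Thus $W_i\ge L$ for every outlier. The tails of $G^*$ enter the argument only through the next lemma.

**Lemma 3.** *For all $y\ge0$, $\ \mathbb P(W_i>yL)\lesssim\delta e^{-y/(d+1)}$. Consequently $\mathbb EW_i\lesssim L\delta$ and $\mathbb Ee^{W_i/((2d+2)L)}\le1+C\delta$.*

For a prior $G$, let $\bar h^2(G)=\frac1n\sum_ih^2(f_{G,i},f_i^*)$, and define the pointwise loss
$$D_{G,i}=\min\Big\{1,\ \frac{g^2+L^{-2}\|\nabla g\|^2}{w^2}\Big\},\qquad g=f_{G,i}-f_i^*,\quad w=f_{G,i}+f_i^*.\tag{7}$$
Both theorems follow from one inequality.

**Proposition 4.** *Let $c=1/(85d)$. There is a random variable $\xi\ge\sum_iW_i$ such that, simultaneously for all priors $G$,*
$$n\bar h^2(G)+c\sum_{i=1}^nD_{G,i}(X_i)\le\xi+n\{\ell_n(G^*)-\ell_n(G)\}.\tag{8}$$
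*It satisfies $\mathbb E\xi\lesssim n\varepsilon_n^2$ and $\mathbb P(\xi>Ct^2n\varepsilon_n^2)\le2n^{-t^2}$ for all $t\ge1$.*

### 3.1 Density estimation: average Hellinger accuracy

Let $\widehat G_n$ be any estimator satisfying
$$\ell_n(G^*)-\ell_n(\widehat G_n)\lesssim\varepsilon_n^2.\tag{9}$$
Setting $G=\widehat G_n$ in (8) gives Theorem 7 of SGS at once.

**Theorem 5.** *Under (9), $\mathbb E\bar h^2(\widehat G_n)\lesssim\varepsilon_n^2$, and $\mathbb P(\bar h^2(\widehat G_n)>Ct^2\varepsilon_n^2)\le2n^{-t^2}$ for all $t\ge1$.*

### 3.2 Denoising: an oracle inequality

For denoising, SGS also require that moving a little mass onto an observation does not raise the likelihood. With $\delta_x$ the point mass at $x$, the condition is
$$\ell_n\big(n^{-1}\delta_{X_i}+(1-n^{-1})\widehat G_n\big)\le\ell_n(\widehat G_n),\qquad i=1,\dots,n.\tag{10}$$

**Theorem 6.** *In model (1), suppose $\widehat G_n$ satisfies (9) and (10). Then, for all $n\ge3$,*
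$$R_n\lesssim\varepsilon_n^2(\log n)^2.$$
*In particular, suppose that (10) holds and $\ell_n(G^*)-\ell_n(\widehat G_n)\lesssim L^{d+1}/n$. Write $v=\mathrm{Vol}(S^{\sqrt{\overline k}})$.*

*(a) If $G^*$ has $k^*$ support points, then $R_n\lesssim k^*L^{d+3}/n$.*

*(b) If $G^*$ is supported on $S$, then $R_n\lesssim vL^{d+3}/n$.*

*(c) If $\mu_q\le Kq^{1/\alpha}$ for all $q\ge1$, where $0<\alpha\le2$, then $R_n\lesssim_{\alpha,K}vL^{\frac{2+\alpha}{2\alpha}d+3}/n$.*

*(d) If $\mu_q\le\mu$ for some $q>0$, then $R_n\lesssim_{\mu,q}(v/n)^{\frac q{q+d}}L^{\frac{qd}{2q+2d}+3}$.*

This contains Theorem 9 of SGS. Their sample size condition implies $n\ge3$. Their likelihood tolerance $L^{d+1}/n$ implies (9) for every $M$ and $S$, by (4). Our exponent $2$ replaces their $(d/2-1)\vee3$, and in (a)–(d) our $3$ replaces their $(d/2)\vee4$.

Their case (c) is printed with $2\alpha/(2+\alpha)$ in place of $(2+\alpha)/(2\alpha)$. This is a misprint. Their Corollary 8(c) has the fraction used here, and Appendix D.2 shows that the printed version is false.

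**Remark 7** (On the proof of Theorem 6). Several ingredients are borrowed.

- Bounding square roots of likelihood ratios over a finite family is classical (Barron and Cover, 1991; Wong and Shen, 1995). Our choice of representatives and the separate treatment of distant observations follow Zhang (2009).
- Lemma 2 adapts the moment matching of Ghosal and van der Vaart (2001) and Zhang (2009). Rounding the moments removes the need to construct discrete approximating priors.
- The bound (15) below is taken from SGS, following Jiang and Zhang (2009). An identity like (16) appears in Chen and Wu (2026).
- Teh and Polyanskiy (2023) used Hadamard's three-circles theorem for a different comparison, between Poisson and Gaussian mixtures.

To our knowledge, the interpolation proof of Lemma 1 and the insertion of the loss (7) into the likelihood ratio are new in this problem.

## 4 Concluding remarks

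Inequality (8) holds for all priors at once, so no separate step is needed to handle the dependence of $\widehat G_n$ on the data. The final bound (17) holds sample by sample. It therefore also shows that the realized loss $\frac1n\sum_i\|\hat\theta_i-\hat\theta_i^*\|^2$ is at most $Ct^2\varepsilon_n^2L^2$ with probability at least $1-2n^{-t^2}$.

We used the three-lines theorem because it gives the shortest argument. Appendix D.1 replaces the strip by a half-disc and improves the factor $(\log n)^2$ to $\log n\,(1+\log\log n)^2$. We do not claim that the remaining logarithms are optimal.

## Appendix A. Proofs of results in Section 2

### A.1 Proof of Lemma 1

We use Hadamard's three-lines theorem (Rudin, 1987, Theorem 12.8). If $F$ is bounded and continuous on the strip $0\le\operatorname{Im}z\le1$, holomorphic inside it, and bounded by $m_0$ and $m_1$ on its lower and upper edges, then $|F(t+\mathrm iy)|\le m_0^{1-y}m_1^y$.

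Write $g=f-f^*$ and $w=f+f^*$. The first claim follows from $g^2\le2w(\sqrt f-\sqrt{f^*})^2$. For the second, fix a coordinate vector $u$. For $z\in\mathbb C$ put $g_z=g(\cdot+zu)$ and $w_z=w(\cdot+zu)$, and let $\eta^2=h^2+e^{-p}$.

*Translates.* For real $t$ and $r\ge1$, Hölder's inequality gives
$$\frac{w_t(x)^{r+1}}{w(x)^r}\le\int\frac{\varphi_\Sigma(x+tu-\theta)^{r+1}}{\varphi_\Sigma(x-\theta)^r}\,d(G+G^*)(\theta).$$
The Gaussian ratio has integral $e^{r(r+1)t^2Q(u)/2}$ in $x$. Hence
$$\int w_t^{r+1}/w^r\le2e^{r^2t^2}.\tag{11}$$
Let $\beta>0$. Where $w_t\le\beta w$, we have $g_t^2/w\le\beta g_t^2/w_t$. Elsewhere, $g_t^2/w\le w_t^2/w\le\beta^{1-r}w_t^{r+1}/w^r$. Therefore
$$\int g_t^2/w\le\beta\big(4h^2+2\beta^{-r}e^{r^2t^2}\big).\tag{12}$$
With $r=p$ and $\beta=e^{1+pt^2}$, the right side is at most $4e\,\eta^2e^{pt^2}$.

For $z=t+\mathrm iy$, (5) gives $|g_z|\le e^{y^2/2}w_t$. So (11) with $r=1$ yields
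$$\int|g_z|^2/w\le2e^{|z|^2}.\tag{13}$$

*Interpolation.* Let $\phi$ be continuous and compactly supported, with $\int\phi^2=1$. Consider the entire function
$$F(z)=e^{-pz^2/2}\int\phi\,g_z/\sqrt w.$$
By Cauchy–Schwarz, (12) and (13),
$$|F(t)|^2\le4e\,\eta^2,\qquad|F(t+\mathrm iy)|^2\le2e^{p+1}\le4e\,\eta^2e^{2p}\quad(|y|\le1).$$
The three-lines theorem, applied above and below the real axis, gives $|F(t+\mathrm iy)|\le2\sqrt e\,\eta\,e^{p|y|}$ for $|y|\le1$. Cauchy's estimate on the circle $|z|=1/p$ then gives
$$\Big|\int\phi\,\partial_ug/\sqrt w\Big|=|F'(0)|\le2e^{3/2}p\,\eta.$$
Take the supremum over $\phi$, square, and sum over the $d$ coordinates. Since $4e^3<81$, the lemma follows. ∎

### A.2 Proof of Lemma 2

*The classes.* Tile $\mathbb R^d$ by cubes $B=c_B+\sqrt\lambda\,[-1,1)^d$, and keep the $J$ cubes that meet $S^{2M}$. They lie in $S^{(2+\sqrt d)M}$, so $J\lesssim V\lambda^{-d/2}$ by (4). For a multi-index $\alpha$, define the local moments
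$$\nu_{B,\alpha}(G)=\int_B\Big(\frac{\theta-c_B}{\sqrt\lambda}\Big)^\alpha dG(\theta),\qquad|\nu_{B,\alpha}(G)|\le G(B)=\nu_{B,0}(G).$$
Let $m=\lceil(4d+2)\lambda/\log2\rceil$. Put two priors in the same class if their moments with $\alpha\in\{0,\dots,m-1\}^d$ agree after rounding down to multiples of $2^{-m}/J$.

For each $\alpha$, the vector $(\nu_{B,\alpha})_B$ lies in the unit $\ell_1$-ball of $\mathbb R^J$. The rounding cells that meet this ball lie in the $\ell_1$-ball of radius $2$, whose volume is $4^J/J!\le(4e/J)^J$. There are thus at most $(4e\,2^m)^J$ such cells, and $\log N\lesssim Jm^{d+1}\lesssim V\lambda^{d/2+1}$.

Fix a class, and let $o_{B,\alpha}$ be the oscillation of $\nu_{B,\alpha}$ over it. For the rounded indices $\alpha$ we have $\sum_Bo_{B,\alpha}\le2^{-m}$. These include $\alpha=0$, so for every $\alpha$ we have $\sum_Bo_{B,\alpha}\le2\sum_B\sup_GG(B)\le4$, the supremum being over the class. It follows that
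$$\sum_{B,\alpha}2^{-|\alpha|}o_{B,\alpha}\le(1+4d)\,2^{d-m}.$$

*The envelope.* Let $\psi$ be $\varphi_{\Sigma_i}$ or one of its first partial derivatives. By (5), and Cauchy's formula on a unit circle for the derivatives, $\int|\psi(x+z)|\,dx\le e^{1+\|z\|^2}$ for $z\in\mathbb C^d$. Expand $\psi(x-\sqrt\lambda\,y)=\sum_\alpha a_\alpha(x)y^\alpha$. Cauchy's formula on the torus $|y_1|=\dots=|y_d|=2$ gives
$$\int|a_\alpha|\le2^{-|\alpha|}e^{1+4d\lambda}.$$

If $x\in S^M$ and $\theta$ lies in none of the $J$ cubes, then $\|x-\theta\|\ge M$. Hence $Q=Q(x-\theta)\ge10L$, and $|\psi(x-\theta)|\le(1+\sqrt Q)e^{-Q/2}\lesssim n^{-2}$. So for $G,H$ in the class and $x\in S^M$,
$$\Big|\int\psi(x-\theta)\,d(G-H)(\theta)\Big|\le\sum_{B,\alpha}|a_\alpha(x-c_B)|\,o_{B,\alpha}+Cn^{-2}.$$
Let $\omega$ be the sum of the right sides over the $d+1$ choices of $\psi$. Then $\int_{S^M}\omega\lesssim e^{4d\lambda}2^{-m}+Vn^{-2}\le e^{-2\lambda}+Vn^{-2}$. ∎

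## Appendix B. Proofs of Lemma 3 and Proposition 4

### B.1 Proof of Lemma 3

Write $X_i=\theta_i^*+\Sigma_i^{1/2}Z$ with $Z$ standard normal, and let $u\ge1$. We have three bounds:
$$\begin{aligned}
\mathbb P\big(\mathfrak d_S(\theta_i^*)>uM/2\big)&\le\tau u^{-1/L},\\
\mathbb P\big(\|\Sigma_i^{1/2}Z\|>uM/2\big)&\le e^{-u^2L}\,\mathbb Ee^{2\|Z\|^2/5}\le5^{d/2}/(nu),\\
\mathbb P\big(X_i\in S^{uM},\ f_i^*(X_i)<u^{-d-1}/n\big)&\le4^dV/(nu).
\end{aligned}$$
The first is Markov's inequality, since every $q$ in (3) is at least $1/L$. The second uses $M^2\ge10\overline kL$, and the third uses (4). Adding them,
$$\mathbb P\big(X_i\notin S^{uM}\ \text{ or }\ f_i^*(X_i)<u^{-d-1}/n\big)\lesssim\delta u^{-1/L}.$$
The choice $u=1$ gives $\mathbb P(W_i>0)\lesssim\delta$, which covers $y\le2$. For $y>2$, the event $W_i>yL$ forces $f_i^*(X_i)<n^{1-y}$, and we choose $u=n^{(y-2)/(d+1)}$. The two moment bounds follow by integrating the tail. ∎

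### B.2 Proof of Proposition 4

Define $T_{G,i}=\sqrt{f_{G,i}/f_i^*}\,(1+cD_{G,i})$ and $h_i^2(G)=h^2(f_{G,i},f_i^*)$.

*One prior.* Since $\sqrt{f_{G,i}f_i^*}\le w/2$, Lemma 1 with $p=L$ gives
$$\mathbb ET_{G,i}(X_i)\le1-h_i^2(G)+\frac c2\int\frac{g^2+L^{-2}\|\nabla g\|^2}w\le1-\frac{h_i^2(G)}2+\frac1n.$$

*One class.* Let $G,H$ lie in the same class of Lemma 2. Work on $S^M$ and drop the index $i$. The quantities $w$ and $w\sqrt D=\min\{w,\|(g,\nabla g/L)\|\}$ each change by at most $\omega$ when $G$ is replaced by $H$. Hence
$$w_H\sqrt{D_G}\le w_G\sqrt{D_G}+\omega\le w_H\sqrt{D_H}+2\omega,$$
and so $D_G-D_H\le\min\{1,4\omega/w_H\}\le2\sqrt{\omega/f_H}$. Together with $\sqrt{f_G}\le\sqrt{f_H}+\sqrt\omega$, this gives
$$T_G\le T_H+4\sqrt{\omega/f^*}\quad\text{on }S^M.$$
Outside $S^M$ we simply use $T_G\le2/\sqrt{f^*}\le n/f^*$.

Define $U_{H,i}=T_{H,i}+4\sqrt{\omega/f_i^*}$ on $S^M$, and $U_{H,i}=1$ elsewhere. We have shown that, for every $G$ in the class of $H$,
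$$T_{G,i}(X_i)\le U_{H,i}(X_i)\,e^{W_i}.$$
By Cauchy–Schwarz, $\int_{S^M}\sqrt{\omega f_i^*}\lesssim e^{-\lambda}+\sqrt V/n\lesssim e^{-\lambda}+\delta$. By Lemma 3, $\mathbb P(X_i\notin S^M)\lesssim\delta$. Since also $1/n\lesssim\delta$,
$$\mathbb EU_{H,i}(X_i)\le\exp\big\{-h_i^2(H)/2+C(e^{-\lambda}+\delta)\big\}.$$

*All classes.* From each class choose one $H$ whose value $\bar h^2(H)$ is within $1/n$ of the supremum over that class. Summing over these representatives, set
$$Y=\sum_He^{n\bar h^2(H)/2}\prod_{i=1}^nU_{H,i}(X_i),\qquad\xi=1+2\log(1+Y)+2\sum_{i=1}^nW_i.$$
For any prior $G$, comparison with its representative gives
$$n\bar h^2(G)+2\sum_i\log T_{G,i}(X_i)\le\xi.$$
Since $2\log(1+cD)\ge cD$ for $0\le D\le1$, this proves (8).

By independence, $\mathbb EY\le N\exp\{Cn(e^{-\lambda}+\delta)\}$. Jensen's inequality and Lemma 3 therefore give
$$\mathbb E\xi\le1+2\log(1+\mathbb EY)+CnL\delta\lesssim V\lambda^{d/2+1}+ne^{-\lambda}+nL\delta.\tag{14}$$
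With $\lambda=L$, the right side is $\lesssim n\varepsilon_n^2$.

For the tail bound, Markov's inequality and Lemma 3 show that each of
$$\log(1+Y)\le\log(1+\mathbb EY)+t^2L,\qquad\sum_iW_i\le(2d+2)L\,(Cn\delta+t^2L)$$
fails with probability at most $n^{-t^2}$. By (4), $L^2\le L^{d+1}\lesssim n\varepsilon_n^2$. So $\xi\lesssim t^2n\varepsilon_n^2$ whenever both hold. ∎

## Appendix C. Proof of Theorem 6

### C.1 The general bound

Fix $i$. The perturbed prior in (10) has density at least $\varphi_{\Sigma_i}(0)/n$ at $X_i$. At each other observation, its density is at least $1-1/n$ times the fitted one. Cancelling those fitted values in (10) gives
$$f_{\widehat G_n,i}(X_i)\ge\frac{\varphi_{\Sigma_i}(0)}n\Big(1-\frac1n\Big)^{n-1}\gtrsim\frac1n.\tag{15}$$
Let $s$ and $s^*$ be the scores of $f_{\widehat G_n,i}$ and $f_i^*$ at $X_i$. Then $\hat\theta_i-\hat\theta_i^*=\Sigma_i(s-s^*)$ by (2), and $\|s\|^2\lesssim L$ by (6) and (15).

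If $X_i$ is an outlier, then $L\le W_i$, and $\|s^*\|^2\le2W_i$ by (6). Hence $\|s-s^*\|^2\lesssim W_i$.

Otherwise $\|s^*\|^2\le2L$ by (6). With $g$ and $w$ as in (7), evaluated at $X_i$, we have the identity
$$w\,(s-s^*)=2\nabla g-g\,(s+s^*).\tag{16}$$
Therefore
$$\|s-s^*\|^2\lesssim\min\Big\{L,\ \frac{\|\nabla g\|^2+Lg^2}{w^2}\Big\}\le L^2D_{\widehat G_n,i}(X_i).$$

Sum over $i$, and use (8) and $\sum_iW_i\le\xi$:
$$\sum_{i=1}^n\|\hat\theta_i-\hat\theta_i^*\|^2\lesssim L^2\Big[\xi+n\{\ell_n(G^*)-\ell_n(\widehat G_n)\}_+\Big].\tag{17}$$
Taking expectations and using (9) gives $R_n\lesssim\varepsilon_n^2L^2$. ∎

### C.2 The special cases

For (a) and (b), take $M=\sqrt{10\overline kL}$, and in (a) take $S$ to be the support. Then $\tau=0$ and $\varepsilon_n^2\lesssim vL^{d+1}/n$, with $v\lesssim k^*$ in (a).

For (c), take $q=dL$ and $M=\max\{2eKq^{1/\alpha},\sqrt{10\overline kL}\}\lesssim_{\alpha,K}L^{1/\alpha}$. Then $\tau\le1/n$, so $\varepsilon_n^2\lesssim_{\alpha,K}vL^{d/\alpha+d/2+1}/n$.

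For (d), let constants depend also on $\mu$ and $q$. Put $b=vL^{d/2}/n$ and $\gamma=q/(q+d)$. The claim is $R_n\lesssim b^\gamma L^3$. We always have $R_n\lesssim L$, because $\|s\|^2\lesssim L$ and, by Jensen's inequality, $\mathbb E\|s^*\|^2\le\operatorname{tr}\Sigma_i^{-1}\le d$. This settles the case $b\ge1$. It also settles the case $q<(d+1)/(2L)$, where $n$ is bounded and $b\gtrsim1$.

In the remaining case take $M=\max\{b^{-1/(q+d)},\sqrt{10\overline kL}\}$, so that $\tau\lesssim M^{-q}\le b^\gamma$.

- If the first term attains the maximum, then $\varepsilon_n^2\lesssim Lb^\gamma$, and the general bound applies.
- Otherwise $V/n\lesssim b\le b^\gamma$, and we take $\lambda=L^{2/(d+2)}$ in (14). Since $e^{-\lambda}\lesssim L^{-q/2}\lesssim M^{-q}$, we get $\mathbb E\xi\lesssim nLb^\gamma$. Also $L^{d+1}/n\lesssim Ln^{-\gamma}\lesssim Lb^\gamma$, so (17) gives the claim. ∎

## Appendix D. Two complements

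### D.1 A smaller logarithmic factor

In the notation of Appendix A.1, let $a=\sqrt p$ and $F_0(z)=\int\phi\,g_z/\sqrt w$. For $0<|t|\le a$, apply (12) with $r=a/|t|$ and $\beta=e^{2a|t|}$. For $|z|=a$, apply (13). Together these give $|F_0(z)|\le2\eta e^{a|z|}$ on the boundary of the upper half-disc of radius $a$.

Put $\zeta=-\mathrm iz=\rho e^{\mathrm i\vartheta}$, with $|\vartheta|\le\pi/2$. The function
$$\Phi(z)=\operatorname{Re}\{\zeta\log(ea/\zeta)\}=\rho\{\cos\vartheta\,\log(ea/\rho)+\vartheta\sin\vartheta\}$$
is harmonic in the half-disc and continuous on its closure. It satisfies $\rho\le\Phi\le\rho\{\log(a/\rho)+3\}$. The maximum principle gives $|F_0|\le2\eta e^{a\Phi}$, and the lower half-disc is symmetric. Hence $|F_0|\le2e^3\eta$ on the circle $|z|=1/(a\log(ep))$.

By Cauchy's estimate, Lemma 1 holds with $4e^6p\log^2(ep)$ in place of $81p^2$. Now replace $L^2$ by $\Lambda=L\log^2(eL)$ in (7), and take $c=1/(4+4e^6d)$. Since $\Lambda\ge L$, Appendices B.2 and C.1 apply unchanged and give $R_n\lesssim\varepsilon_n^2\Lambda$.

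### D.2 The exponent in case (c)

Take $d=1$, $\Sigma_i=1$, $S=\{0\}$, $\alpha=1/8$ and $G^*(\{j\})\propto e^{-|j|^\alpha}$ for $j\in\mathbb Z$. This prior satisfies the hypothesis of (c). Let $\widehat G_n$ be an exact NPMLE with finitely many atoms, which exists by Lindsay (1995). The printed bound would give $R_n\lesssim L^{4+2/17}/n$. We show that $R_n\gtrsim L^6/n$ for large $n$.

By dominated convergence, as $j\to\infty$, the function $f^*(j+x)/G^*(\{j\})$ tends in $C^1[0,1]$ to the nonconstant function $\sum_{k\in\mathbb Z}\varphi(x-k)$. Hence $f^*(x)\asymp e^{-|x|^\alpha}$, and $\int_j^{j+1}(s^*)^2f^*\gtrsim e^{-j^\alpha}$ for large $j$. There are $\asymp L^7$ positive integers $j$ with $1\le nLe^{-j^\alpha}\le e$. Given $X_1\in[j,j+1]$ for such a $j$, the probability that no other observation lies within distance $L$ of $X_1$ is bounded below.

Work on that event, and write $\hat f$ for the fitted density. Every atom $a$ of $\widehat G_n$ satisfies the stationarity equation $\sum_k\varphi'(X_k-a)/\hat f(X_k)=0$. By (15),
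$$|\varphi'(X_1-a)|/\hat f(X_1)\lesssim n^2Le^{-L^2/8}.$$
This is immediate if $|X_1-a|\ge L/2$, and it follows from stationarity otherwise. Averaging over the atoms shows that the fitted score at $X_1$ is $o(1)$. By symmetry among the observations, $R_n\gtrsim L^7/(nL)=L^6/n$.
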